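\documentclass[12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\mca}{\mathcal}
\newcommand{\cg}{\mathsf{cg}}
\newcommand{\fin}{f_{\mathrm{int}}}
\newcommand{\fch}{f_{\mathrm{ch}}}
\newcommand{\E}{\mathbb E}

\newcounter{tbox}
\newcommand{\sta}[1]{\par\medskip\refstepcounter{tbox}\noindent
  \parbox{\linewidth}{(\thetbox) \emph{#1}}\par\medskip}

\title{The largest cograph in an interval graph, and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $\cg(G)$ for the order of a largest induced cograph in a graph $G$. In answer to a question of Seymour, Hajebi constructed $n$-vertex interval graphs with $\cg(G)<64n/\log_2 n$. We find the optimal constant and the order of the next term: the minimum of $\cg(G)$ over all $n$-vertex interval graphs is $n/\ln n+\Theta(n\ln\ln n/(\ln n)^2)$. We also show that interval graphs are not asymptotically extremal among chordal graphs: for some $c<1$ and all large $n$, there is an $n$-vertex chordal graph $G$ with $\cg(G)\leq cn/\ln n$.
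\end{abstract}

\maketitle

\section{Introduction}

All graphs considered here are finite and simple. We use $\log$ for the binary logarithm and $\ln$ for the natural one. Unless stated otherwise, an \textit{interval} is a nonempty bounded open interval of the real line, and $\ell(I)$ is the length of $I$. Families of intervals are finite and may have repeated members. Their intersection graphs are the \textit{interval graphs}. These are all \textit{chordal}, meaning that every induced cycle is a triangle.

A graph is a \textit{cograph} if no four of its vertices induce a path, and $\cg(G)$ denotes the order of a largest induced cograph in $G$. Interest in this parameter comes from the Erd\H{o}s--Hajnal conjecture \cite{EH}, which is equivalent to the statement that forbidding any fixed induced subgraph forces $\cg(G)$ to be at least a fixed positive power of $|V(G)|$. In chordal graphs it is almost linear. Let $\fch(n)$ and $\fin(n)$ be the minimum of $\cg(G)$ over all $n$-vertex chordal graphs and all $n$-vertex interval graphs, respectively. Repeated use of the balanced clique separators of Gilbert, Rose and Edenbrandt \cite{GRE} gives
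$$\fin(n)\geq\fch(n)\geq\frac{n}{\lfloor\log n\rfloor+1};$$
see \cite{Hajebi}. The cograph found in this way is a disjoint union of cliques, and the corresponding partition problem was settled by Broersma, Fomin, Ne\v{s}et\v{r}il and Woeginger \cite{BFNW}. Seymour asked if $n/\log n$ is the true order of $\fch(n)$, and Hajebi recently showed that it is:

\begin{theorem}[Hajebi \cite{Hajebi}]\label{thm:hajebi}
We have $\fin(n)<64n/\log n$ for all $n\geq2$.
\end{theorem}

To our knowledge, these are the best bounds so far, and they leave the coefficient of $n/\log n$ between $1$ and $64$. Our first result shows that for interval graphs it is $\log e=1.4426\ldots$, and also gives the order of the second term.

\begin{theorem}\label{thm:interval}
There is a constant $C>0$ such that for every integer $n\geq2^{32}$,
$$\frac{n}{\ln n-\ln\ln n+C}\leq\fin(n)\leq\frac{n}{\ln n-7\ln\ln n}.$$
In particular, $\fin(n)=(1+o(1))\,n/\ln n$.
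\end{theorem}

Theorem~\ref{thm:hajebi} is trivial for $n<2^{64}$, and for all $n\geq2^{64}$ the upper bound above is less than $4n/\log n$. Our second result is that chordal graphs beat the optimal constant for interval graphs.

\begin{theorem}\label{thm:chordal}
There is a constant $c<1$ such that $\fch(n)\leq cn/\ln n$ for all sufficiently large $n$.
\end{theorem}

We do not determine the optimal $c$. By the separator bound, it is at least $\ln 2$.
\medskip

Two ideas are taken from \cite{Hajebi}: to give all scales of length about the same number of intervals, and to describe a cograph by one point from each maximal clique. The main new tool is Lemma~\ref{lem:deficit}. It is a sharp inequality that replaces the outerplanarity argument of \cite{Hajebi}, and its error term is what leads to Theorem~\ref{thm:chordal}. We also use two standard devices: shifted tilings (as in \cite{HM}), and graphs of low-degree polynomials as sets with small intersections (as in \cite{NW}).

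\section{Proof of Theorem~\ref{thm:interval}}\label{sec:interval}

We rely on two classical results.

\begin{theorem}[Wolk \cite{Wolk1,Wolk2}]\label{thm:wolk}
Every nonnull connected cograph with no induced four-vertex cycle has a vertex adjacent to all other vertices.
\end{theorem}

\begin{theorem}[Hoeffding \cite{Hoeffding}]\label{thm:hoeffding}
For $s>0$, a binomial random variable with $n$ trials exceeds its mean by $s$ or more with probability at most $e^{-2s^2/n}$.
\end{theorem}

Call a family of intervals a \textit{cograph family} if its intersection graph is a cograph. We identify the interval $(x,y)$ with the point $(x,y)$ of the plane, and we equip the half-plane $x<y$ with the measure
$$d\mu=\frac{dx\,dy}{y-x}.$$
This measure is invariant under translations of the line, and dilating the line by a factor $L$ multiplies it by $L$.

A \textit{pattern} $P$ on an interval $W$ is a finite rooted tree in which every non-leaf has a left and a right child, together with the following data. Every node $u$ has an interval $(l_u,r_u)$ of length $L_u$, called its \textit{window}. The window of the root is $W$. The window of a non-leaf is cut at one point into the windows of its left and right child, in this order. Finally, one point is \textit{marked} in the window of each leaf.

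If $x_u$ and $y_u$ are the first and last marked points in the window of $u$, then the \textit{blocks} of $u$ are $A_u=[l_u,x_u)$ and $B_u=(y_u,r_u]$. Thus the rectangle $A_u\times B_u$ consists of the intervals that lie in the window of $u$ and contain all of its marked points. These rectangles are pairwise disjoint. Let $R_u$ be the union of the rectangles of $u$ and its descendants, and let $R(P)$ be the union of all the rectangles.

\begin{lemma}\label{lem:pattern}
For every pattern $P$, every family of intervals from $R(P)$ is a cograph family. Conversely, if $\mca F$ is a nonempty cograph family of subintervals of $W$, then there is a pattern $P$ on $W$ such that $\mca F\subseteq R(P)$ and the window of each leaf contains a member of $\mca F$.
\end{lemma}

\begin{proof}
Intervals $I\in A_u\times B_u$ and $J\in A_v\times B_v$ meet if and only if one of $u,v$ equals or is an ancestor of the other. In that case, one of $I,J$ meets every member of $R(P)$ that the other meets. So $IJ$ is not the middle edge of an induced four-vertex path, and the first assertion follows.

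For the converse we use induction on $|\mca F|$ and prove more. Given a family $\mca U$ of intervals that meet each other and all members of $\mca F$, the marked points can be chosen to lie in every member of $\mca U$. If the members of $\mca F$ pairwise meet, take a single leaf and mark a point common to all members of $\mca F\cup\mca U$. Otherwise, let $\mca U'$ consist of the members of $\mca F$ that meet all others. By Theorem~\ref{thm:wolk}, the intersection graph of $\mca F\setminus\mca U'$ has at least two components. So some point of $W$ separates $\mca F\setminus\mca U'$ into two nonempty families. Cut $W$ there, apply the inductive hypothesis on both sides with $\mca U\cup\mca U'$, and join the two patterns under a new root. The members of $\mca U'$ contain all marked points, and so they lie in the rectangle of the root.
\end{proof}

For a node $u$, put $\alpha_u=\ell(A_u)/L_u$, $\beta_u=\ell(B_u)/L_u$ and $\sigma_u=\alpha_u+\beta_u$. Then $\sigma_u\leq1$, with equality exactly at the leaves. A node $v$ other than the root shares one block with its parent, and we call its other block \textit{new}. Let $a_vL_v$ be the length of the shared block and $b_vL_v$ that of the new one, so that $\{a_v,b_v\}=\{\alpha_v,\beta_v\}$.

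Let $\psi(t)=t+(1-t)\ln(1-t)$ for $0\leq t<1$, and let $\psi(1)=1$. Then $\psi'(t)=-\ln(1-t)$, $\psi''\geq1$ and $t^2/2\leq\psi(t)\leq t^2$. Define the \textit{deficit} of $u$ by
$$D_u=L_u\bigl(1-\psi(\alpha_u)-\psi(\beta_u)\bigr)-\mu(R_u).$$

\begin{lemma}\label{lem:deficit}
Every node $u$ of a pattern satisfies
$$\mu(A_u\times B_u)=L_u\bigl(\psi(\sigma_u)-\psi(\alpha_u)-\psi(\beta_u)\bigr).$$
If $u$ is a leaf, then $D_u=0$. Otherwise, with the sum taken over the children of $u$,
$$D_u\geq\sum_v\Bigl(D_v+\frac{L_v}{2}\bigl((a_v-\sigma_u)^2+b_v^2\bigr)\Bigr).$$
In particular, all deficits are nonnegative, and $\mu(R(P))\leq\ell(W)$ for every pattern $P$ on $W$.
\end{lemma}

\begin{proof}
Rescaling the window to $(0,1)$, we get
$$\frac{\mu(A_u\times B_u)}{L_u}=\int_0^{\alpha_u}\!\!\int_{1-\beta_u}^1\frac{dy\,dx}{y-x}=\int_0^{\alpha_u}\bigl(\psi'(x+\beta_u)-\psi'(x)\bigr)\,dx.$$
This gives the first formula, and hence the assertion about leaves. For a non-leaf, we have $\mu(R_u)=\mu(A_u\times B_u)+\sum_v\mu(R_v)$ and $L_u=\sum_vL_v$, and so
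$$D_u=\sum_v\Bigl(D_v+L_v\psi(b_v)+L_v\bigl(\psi(a_v)-\psi(\sigma_u)\bigr)\Bigr).$$
Now use $\psi(b_v)\geq b_v^2/2$ and $\psi(a_v)-\psi(\sigma_u)\geq\psi'(\sigma_u)(a_v-\sigma_u)+(a_v-\sigma_u)^2/2$. The linear terms cancel, because $\sum_vL_va_v=\ell(A_u)+\ell(B_u)=L_u\sigma_u$.
\end{proof}

The last inequality in Lemma~\ref{lem:deficit} cannot be improved:

\begin{lemma}\label{lem:extremal}
For every integer $d\geq2$ there is a pattern $P_d$ on $(0,1)$ such that
$$\mu(R(P_d))\geq1-\frac1d\qquad\text{and}\qquad\int_{R(P_d)}(\ln\ell)^2\,d\mu=O\bigl((\ln d)^4\bigr).$$
\end{lemma}

\begin{proof}
Each node will have a \textit{type} $(i,j)$ and a \textit{level} $i+j$. The root has type $(1,1)$. Given a node of type $(i,j)$, consider the point that divides its window in the ratio $i:j$. If $i+j=d$, make the node a leaf and mark this point. Otherwise, cut the window at this point, and give the left and right child the types $(i+j,1)$ and $(1,i+j)$. By induction from the leaves upwards, a node $u$ of type $(i,j)$ has $\alpha_u=i/d$ and $\beta_u=j/d$.

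For $2\leq h\leq d$, the windows at level $h$ partition $(0,1)$ up to finitely many points, and all types at this level are $(h-1,1)$ or $(1,h-1)$. So every node $u$ at level $h$ has $\mu(A_u\times B_u)=\kappa_hL_u$, where $\kappa_h=\psi(h/d)-\psi((h-1)/d)-\psi(1/d)$. Hence
$$\mu(R(P_d))=\sum_{h=2}^d\kappa_h=1-d\,\psi(1/d)\geq1-\frac1d.$$

Next, let $u$ be the node at level $h$ whose window contains a uniformly random point of $(0,1)$. Then $\ln(1/L_u)=Y_2+\cdots+Y_{h-1}$, where the $Y_i$ are independent, and $Y_i$ equals $\ln i$ with probability $1/i$ and $\ln(i/(i-1))$ otherwise. This sum has mean $O((\ln d)^2)$ and variance $O((\ln d)^3)$. As $\sum_h\kappa_h\leq1$, summing over all nodes gives
$$\sum_u\mu(A_u\times B_u)(\ln L_u)^2=O\bigl((\ln d)^4\bigr).$$
It remains to bound the sum of the integrals of $(\ln(L_u/\ell))^2$ over the rectangles $A_u\times B_u$. If $u$ is not a leaf, then $L_u/d\leq\ell\leq L_u$ on its rectangle, so these nodes contribute at most $(\ln d)^2$ in total. If $u$ is a leaf, then the left ends of the intervals of length $t$ in its rectangle form a set of measure at most $t$. So $u$ contributes at most $\int_0^{L_u}(\ln(L_u/t))^2\,dt=2L_u$, and the leaves contribute at most $2$ in total.
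\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interval}]
We start with the upper bound. Let $\lambda=\ln n$ and $\Lambda_0=\lambda-7\ln\lambda$. Since $n\geq2^{32}$, we have $\lambda>22$, $\ln\lambda>3$ and $\Lambda_0>0$. Let $T=n/\lambda^6$, and let $\Delta$ be the set of subintervals of $(0,1)$ of length at least $1/T$. Its measure
$$\Lambda=\mu(\Delta)=\int_{1/T}^1\frac{1-t}{t}\,dt=\ln T-1+\frac1T$$
satisfies $\Lambda_0+2\leq\Lambda\leq\lambda$.

Call a subset $U$ of $[0,1]^2$ a \textit{container} if it is a union of at most $2T$ closed axis-parallel rectangles with corners in $(n^{-2}\mathbb Z)^2$, and $\mu(U\cap\Delta)\leq1+8\lambda^{-12}$. There are at most $(n^2+1)^{8T}\leq e^{24n/\lambda^5}$ containers.

\sta{\label{st:container} Every nonempty cograph family of intervals from $\Delta$ lies in a container.}

Indeed, the pattern on $(0,1)$ given by Lemma~\ref{lem:pattern} has at most $T$ leaves, and so at most $2T$ nodes. Round each of its rectangles outwards to the grid, which adds area at most $4/n^2$. The density of $\mu$ on $\Delta$ is at most $T$. So by Lemma~\ref{lem:deficit}, the union $U$ of the rounded rectangles has $\mu(U\cap\Delta)\leq1+8T^2/n^2$, and \eqref{st:container} follows.
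\medskip

Choose $n$ intervals independently from $\Delta$ with distribution $\mu/\Lambda$, and let $G$ be their intersection graph. By Theorem~\ref{thm:hoeffding}, a given container receives more than $n(1+8\lambda^{-12})/\Lambda+n/\lambda^2$ of them with probability at most $e^{-2n/\lambda^4}$. As $\lambda>12$, there is an outcome in which no container does. For this outcome, \eqref{st:container} gives
$$\cg(G)\leq\frac n\Lambda+\frac{2n}{\lambda^2}\leq\frac n\Lambda+\frac{(\Lambda-\Lambda_0)n}{\Lambda\Lambda_0}=\frac n{\Lambda_0},$$
as required.
\medskip

For the lower bound, let $G$ be any $n$-vertex interval graph, represented by intervals $(I_v:v\in V(G))$, and let $k=\cg(G)$. No $k+1$ of the intervals are pairwise disjoint, so the greedy algorithm finds $k$ points such that every interval contains one of them. We may assume that none of these points is an end of an interval. After an increasing homeomorphism of the line, the points are $1,\ldots,k$, and every end is within $1/4$ of one of $\frac12,\frac32,\ldots,k+\frac12$. All lengths then lie between $\frac12$ and $k+\frac12$. So after a dilation, we may assume that
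$$s_v:=\ln\ell(I_v)\in[2,S-2]\quad\text{for all }v,\qquad\text{where }S=\ln(3k)+4.$$

For $d\geq2$ and $s\in\mathbb R$, let $g_d(s)$ be the Lebesgue measure of $\{x:(x,x+e^s)\in R(P_d)\}$. In the coordinates $(x,s)$ we have $d\mu=dx\,ds$. So Lemma~\ref{lem:extremal} says that
$$c_d:=\int g_d(s)\,ds\geq1-\frac1d\qquad\text{and}\qquad\int s^2g_d(s)\,ds=O\bigl((\ln d)^4\bigr).$$

\sta{\label{st:shift} For all $d\geq2$ and $t\in\mathbb R$, we have $\sum_vg_d(s_v-t)\leq k$. Consequently, for every $a\in\mathbb R$, at most $4k$ vertices $v$ have $s_v\in[a,a+1]$.}

Tile the line with copies of $P_d$ dilated by $e^t$, and shift the tiling by a uniformly random element of $[0,e^t)$. The probability that $I_v\in R(P)$ for some copy $P$ is $g_d(s_v-t)$. Distinct copies have disjoint windows, so by Lemma~\ref{lem:pattern}, the vertices for which this happens induce a cograph. Taking expectations gives the first assertion. The second follows because $g_2(s)=\min\{e^s,1-e^s\}\geq1/4$ on $[\ln\frac14,\ln\frac34]$, a range of length greater than $1$. So \eqref{st:shift} holds.
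\medskip

We will average \eqref{st:shift} over $t$, using larger values of $d$ further away from $0$ and $S$. Fix a smooth nondecreasing function $\theta$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. For integers $j\geq0$, let
$$\Phi_j(s)=\theta(2^{-j}s)\,\theta(2^{-j}(S-s))\qquad\text{and}\qquad\varphi_j=\Phi_j-\Phi_{j+1}.$$
Then $0\leq\varphi_j\leq1$ and $|\varphi_j''|=O(4^{-j})$, and $\varphi_j$ vanishes outside $[0,2^{j+2}]\cup[S-2^{j+2},S]$. Here and in the rest of this proof, the implied constants are absolute.

\sta{\label{st:smooth} For every $j\geq0$, we have $\sum_v\varphi_j(s_v)\leq k\int\varphi_j+O\bigl(k(j+1)^42^{-j}\bigr)$.}

Let $d=4^{j+1}$, and let $Y$ be a random variable with density $g_d/c_d$. Its variance is $O((j+1)^4)$. Multiplying the inequality in \eqref{st:shift} by $\varphi_j(t+\E Y)/c_d$ and integrating over $t$, we get
$$\sum_v\E\,\varphi_j(s_v-Y+\E Y)\leq\frac k{c_d}\int\varphi_j\leq k\int\varphi_j+O(k2^{-j}).$$
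Every term on the left is nonnegative, and by Taylor's theorem, the term of $v$ is at least $\varphi_j(s_v)-O(4^{-j}(j+1)^4)$. By \eqref{st:shift}, only $O(2^jk)$ vertices have $\varphi_j(s_v)\neq0$. Summing over these vertices yields \eqref{st:smooth}.
\medskip

Now $\sum_j\varphi_j=\Phi_0$, we have $\Phi_0(s_v)=1$ for all $v$, and $\int\Phi_0\leq S$. Summing \eqref{st:smooth} over $j$ therefore gives
$$n\leq kS+O(k)=k\bigl(\ln k+O(1)\bigr).$$
If $k\leq2n/\ln n$, then $\ln k\leq\ln n-\ln\ln n+1$, and the lower bound follows. Otherwise it is immediate, as $\ln\ln n\leq\frac12\ln n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:chordal}}\label{sec:chordal}

We will attach smaller chordal graphs at points of a line, in such a way that a cograph using an interval has to give up the graphs attached inside that interval. The gain over Theorem~\ref{thm:interval} comes from the next lemma, which expresses that a nearly optimal pattern needs extremely short intervals.

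\begin{lemma}\label{lem:discount}
For all sufficiently small $\varepsilon>0$, every pattern $P$ on an interval of length $L$ satisfies
$$\int_{R(P)}\ell^{\,\varepsilon}\,d\mu\leq\bigl(1-20\varepsilon\ln(1/\varepsilon)\bigr)L^{1+\varepsilon}.$$
\end{lemma}

\begin{proof}
By scaling, we may assume that $P$ is a pattern on $(0,1)$. Let $\eta=\varepsilon^{1/4}$. Since $\eta^3\geq20\varepsilon\ln(1/\varepsilon)$, we may also assume that $\mu(R(P))\geq1-\eta^3$. Then the root $o$ satisfies $D_o+\psi(\alpha_o)+\psi(\beta_o)\leq\eta^3$, so $D_o\leq\eta^3$ and $\sigma_o\leq2\eta$.

Call a node $v$ with parent $u$ \textit{bad} if $|a_v-\sigma_u|>\eta$ or $b_v>\eta$. Iterating Lemma~\ref{lem:deficit} shows that the windows of the bad nodes have total length at most $2D_o/\eta^2\leq2\eta$.

For $0\leq j\leq400$, let $t_j=10^{5(j-400)}/4$, and let $V_j$ be the set of nodes $u$ such that $\sigma_u\geq t_j$ and no proper ancestor of $u$ has this property. As $\sigma=1$ at the leaves, the windows of the nodes in $V_j$ partition $(0,1)$ up to finitely many points. Call $z\in(0,1)$ \textit{typical} if
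\begin{itemize}
\item $z$ is not an end of a window, and does not lie in the window of a bad node; and
\item for all $j<400$ and $u\in V_j$, if $z$ lies in the window of $u$, then its distance from both ends of this window exceeds $4\cdot10^{-5}L_u$.
\end{itemize}
The typical points have measure at least $1-2\eta-400\cdot8\cdot10^{-5}\geq0.9$.

\sta{\label{st:typical} If the window of $u\in V_{400}$ contains a typical point, then $\sigma_u\leq1/2$ and $L_u\leq\varepsilon^{50}$.}

Let $z$ be this point, and let $u_j\in V_j$ be the node whose window contains $z$. Along the path from the root to $u=u_{400}$, the value of $\sigma$ starts at no more than $2\eta$ and grows by at most $2\eta$ in each step. So $t_j\leq\sigma_{u_j}\leq2t_j$ for all $j$, and in particular $\sigma_u\leq1/2$.

Let $1\leq j\leq400$, and let $B$ be a longest block of $u_j$, so that $\ell(B)\geq t_jL_{u_j}/2$. Suppose that $B$ is also a block of $u_{j-1}$. Then the two windows share an end, and $\ell(B)\leq2t_{j-1}L_{u_{j-1}}$. This gives $L_{u_j}\leq4\cdot10^{-5}L_{u_{j-1}}$, which is impossible as $z$ is typical. So $B$ is the new block of a node of the path strictly below $u_{j-1}$. That node is not bad, and hence $\ell(B)\leq\eta L_{u_{j-1}}$. It follows that
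$$L_{u_j}\leq\frac{2\eta}{t_j}L_{u_{j-1}}\leq\eta^{1/2}L_{u_{j-1}}.$$
Multiplying these inequalities gives $L_u\leq\eta^{200}=\varepsilon^{50}$. So \eqref{st:typical} holds.
\medskip

Let $V$ be the set of nodes to which \eqref{st:typical} applies. Their windows are disjoint and have total length at least $0.9$, and $\sum_{u\in V}D_u\leq D_o$ by Lemma~\ref{lem:deficit}. Each $u\in V$ has $\psi(\alpha_u)+\psi(\beta_u)\leq\sigma_u^2\leq1/4$. Therefore
$$\sum_{u\in V}\mu(R_u)\geq\frac34\cdot0.9-\eta^3\geq\frac12.$$
All intervals counted here have length at most $\varepsilon^{50}$. Since $\mu(R(P))\leq1$, we conclude that
$$\int_{R(P)}\ell^{\,\varepsilon}\,d\mu\leq1-\frac{1-\varepsilon^{50\varepsilon}}2=1-(25-o(1))\,\varepsilon\ln(1/\varepsilon)$$
as $\varepsilon\to0$, which is enough.
\end{proof}

The \textit{entropy} of a discrete probability distribution $\rho$ is $H(\rho)=\sum_z\rho(z)\ln(1/\rho(z))$. The weight of a set is always the sum of the weights of its elements.

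\begin{lemma}\label{lem:gadget}
For every sufficiently large integer $q$, there are a finite set $\mca I$ of intervals with positive weights $w(I)$, and a probability measure $\rho$ on $(0,1)$ with finite support, such that
\begin{enumerate}[\upshape(a)]
\item $w(\mca F)\leq\rho(\bigcup\mca F)$ for every cograph family $\mca F\subseteq\mca I$ without repeated members; and
\item $w(\mca I)\geq q+16\ln q$ and $H(\rho)\leq q+2\ln q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varepsilon=1/q$ and $\xi=(\ln q)/q$. Let $\nu$ be the measure $\ell^{\,\varepsilon}d\mu$ restricted to the subintervals of $(0,1)$ of length at least $\ell_0$. Since $\int_0^1(1-t)t^{\varepsilon-1}dt>q-1$, we can fix $\ell_0\in(0,1)$ so that $\nu$ has total mass at least $q-1$.

Divide the plane into small squares. In each square of positive $\nu$-measure, move all the mass to a single subinterval of $(0,1)$ of length at least $\ell_0$ in that square. This gives a measure $w_0$ with finite support $\mca I$. As $\nu$ has bounded density, we can take the squares so small that $w_0(Q)\leq\nu(Q)+\xi\ell_0^3/2$ for every axis-parallel rectangle $Q$. Let $w=(1+17\xi)w_0$. Then $w(\mca I)\geq(1+17\xi)(q-1)\geq q+16\ln q$.

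Fix an integer $J$ with $2^J\ell_0\geq q$, and let $Y$ be a geometric random variable with $\Pr(Y\geq j)=2^{-\varepsilon j}$ for $j=0,1,\ldots$. Divide $(0,1)$ into $2^{\min\{Y,J\}}$ equal parts, choose one uniformly at random, and let $\rho$ be the distribution of its midpoint. We have $\E Y=1/(2^\varepsilon-1)\leq q/\ln2$, and the entropy of $Y$ is at most $1+\ln(1+\E Y)\leq2\ln q$. So $H(\rho)\leq2\ln q+(\ln2)\,\E Y\leq q+2\ln q$, and (b) holds.

Both sides of (a) are additive over the components of the intersection graph. So we may assume that $\bigcup\mca F$ is an interval, say of length $L\geq\ell_0$. Lemma~\ref{lem:pattern} gives a pattern on this interval with at most $2/\ell_0$ nodes whose rectangles cover $\mca F$. By Lemma~\ref{lem:discount},
$$w(\mca F)\leq(1+17\xi)\bigl((1-20\xi)L^{1+\varepsilon}+\xi\ell_0^2\bigr)\leq(1-2\xi)L^{1+\varepsilon}.$$
On the other hand, let $j_0$ be the least integer with $2^{j_0}L\geq q$. Then $1\leq j_0\leq J$ and $2^{j_0}<2q/L$. For each $j\geq j_0$, the interval $\bigcup\mca F$ contains at least $2^jL-1\geq(1-\varepsilon)2^jL$ of the midpoints of the division into $2^j$ parts. Hence
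$$\rho\Bigl(\bigcup\mca F\Bigr)\geq2^{-\varepsilon j_0}(1-\varepsilon)L\geq(2q)^{-\varepsilon}(1-\varepsilon)L^{1+\varepsilon}\geq(1-2\xi)L^{1+\varepsilon},$$
and (a) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chordal}]
Fix a large prime $q$. Take $\mca I,w,\rho$ from Lemma~\ref{lem:gadget}, and let $Z$ be the support of $\rho$.

A \textit{system} consists of a graph $G$ with positive vertex weights $m(v)$, a linear order of $V(G)$, and subsets $N_\omega\subseteq V(G)$ indexed by a nonempty finite set $\Omega$, such that
\begin{itemize}
\item the later neighbours of each vertex form a clique; and
\item each $N_\omega$ contains all later neighbours of its members.
\end{itemize}
The first condition implies that $G$ is chordal. For $X\subseteq V(G)$, let $\delta(X)=1-m(X)$, and let $p_0(X)$ be the proportion of indices $\omega\in\Omega$ with $N_\omega\cap X=\varnothing$. Call a set of indices an \textit{$X$-chain} if the corresponding sets $N_\omega\cap X$ are pairwise comparable by inclusion (equality is allowed). Let $p(X)$ be the largest size of an $X$-chain, divided by $|\Omega|$. The system is \textit{$\gamma$-good} if every set $X$ inducing a cograph, including the empty set, satisfies
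$$\delta(X)\geq p_0(X)\qquad\text{and}\qquad\delta(X)\geq\gamma\,p(X).$$
In particular, every induced cograph then has weight at most $1$.
\medskip

We use two operations on systems. To \textit{amplify} a system, take the disjoint union of $q^2$ copies of $G$, indexed by $\mathbb F_q^2$ and ordered one after another, and divide all weights by $q^2$. The new indices are the pairs $(\omega,f)$, where $\omega\in\Omega$ and $f$ is one of the $q^4$ polynomials over $\mathbb F_q$ of degree at most $3$. The set $N_{(\omega,f)}$ is the union of the copies of $N_\omega$ in the $q$ copies of $G$ indexed by $(x,f(x))$, for $x\in\mathbb F_q$. The result is a system with the same total weight.

\sta{\label{st:amplify} Amplifying a $(1/q)$-good system gives a $(1-4/q)$-good system.}

Let $X$ induce a cograph in the new system. For $j\in\mathbb F_q^2$, let $X_j$ be its part in copy $j$, viewed as a set in the old system. Then $\delta(X)$ is the average of the nonnegative numbers $\delta(X_j)$. Say that $(\omega,f)$ \textit{hits} $j$ if $N_{(\omega,f)}\cap X$ has a vertex in copy $j$.

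Choose $\omega$, $f$ and $x\in\mathbb F_q$ independently and uniformly. Then $(x,f(x))$ is uniform on $\mathbb F_q^2$ and independent of $\omega$. So the probability that $(\omega,f)$ does not hit $(x,f(x))$ is the average of the numbers $p_0(X_j)$, which is at most $\delta(X)$. It follows that $p_0(X)\leq\delta(X)$, and that the proportion of indices hitting at most three copies is at most $\delta(X)/(1-3/q)$.

Now fix an $X$-chain, and consider those of its indices that hit at least four copies, if there are any. Choose one of them with $N_{(\omega,f)}\cap X$ minimal, and choose four copies that it hits. All indices under consideration hit these four copies, and so they have the same polynomial $f$. If $j$ is one of the four copies, then their first coordinates form an $X_j$-chain. So their proportion among all indices is at most
$$q^{-4}p(X_j)\leq q^{-3}\delta(X_j)\leq q^{-1}\delta(X).$$
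Altogether,
$$p(X)\leq\Bigl(\frac q{q-3}+\frac1q\Bigr)\delta(X)\leq\frac q{q-4}\,\delta(X),$$
and \eqref{st:amplify} follows.
\medskip

To \textit{extend} a system, take disjoint copies $G_z$ of $G$ for $z\in Z$, and multiply the weights in $G_z$ by $\rho(z)$. For all $I\in\mca I$ and $\omega\in\Omega$, add a vertex $v_{I,\omega}$ of weight $(1-5/q)w(I)/|\Omega|$. Two added vertices are adjacent if their intervals meet. Also, $v_{I,\omega}$ is adjacent to all vertices of the copy of $N_\omega$ in $G_z$, for every $z\in Z\cap I$. No other edges are added. The index set is still $\Omega$, and the new set $N_\omega$ consists of all added vertices and all copies of the old set $N_\omega$.

Order the copies $G_z$ one after another, followed by the added vertices in nondecreasing order of the right ends of their intervals. The later neighbours of $v_{I,\omega}$ form a clique, since their intervals all contain the points just before the right end of $I$. Next, let $v$ be a vertex of $G_z$. The added neighbours of $v$ are pairwise adjacent, since their intervals contain $z$. They are also adjacent to all later neighbours of $v$ in $G_z$, by the second condition for the old system. So the first condition holds, and the second is clear. Thus we again have a system, and its total weight has grown by
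$$K=(1-5/q)\,w(\mca I)\geq q+15\ln q.$$

\sta{\label{st:extend} Extending a $(1-4/q)$-good system gives a $(1/q)$-good system.}

Let $X$ induce a cograph in the new system, and let $X_z$ be its part in $G_z$, viewed as a set in the old system. Put $\bar p=\sum_z\rho(z)p(X_z)$. Every $X$-chain is an $X_z$-chain for all $z$, so $p(X)\leq\bar p$.

For $I\in\mca I$, let $\Omega_I=\{\omega:v_{I,\omega}\in X\}$ and $x_I=|\Omega_I|/|\Omega|$. If $z\in Z\cap I$, then $\Omega_I$ is an $X_z$-chain. For otherwise there are $\omega,\omega'\in\Omega_I$ and $a,b\in X_z$ with $a\in N_\omega\setminus N_{\omega'}$ and $b\in N_{\omega'}\setminus N_\omega$. Then $a,v_{I,\omega},v_{I,\omega'},b$ induce a four-vertex path or cycle, which is impossible in a chordal cograph. Hence $x_I\leq p(X_z)$ whenever $z\in Z\cap I$.

For each $t\geq0$, the set $\{I:x_I>t\}$ is a cograph family, since each of its members is the interval of a vertex in $X$. So Lemma~\ref{lem:gadget}(a) gives
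$$w(\{I:x_I>t\})\leq\rho(\{z:p(X_z)>t\}).$$
Integrating over $t$, we get $\sum_Iw(I)x_I\leq\bar p$. Therefore
$$\delta(X)=\sum_z\rho(z)\delta(X_z)-\Bigl(1-\frac5q\Bigr)\sum_Iw(I)x_I\geq\Bigl(1-\frac4q\Bigr)\bar p-\Bigl(1-\frac5q\Bigr)\bar p\geq\frac{p(X)}q.$$
If $X$ contains an added vertex, then $p_0(X)=0\leq\delta(X)$. If not, then
$$p_0(X)\leq\min_zp_0(X_z)\leq\sum_z\rho(z)\delta(X_z)=\delta(X).$$
So \eqref{st:extend} holds.
\medskip

The null graph with $|\Omega|=1$ is a $1$-good system. Starting from it, perform $r$ rounds, each consisting of an amplification followed by an extension, and call the resulting weighted chordal graph $\Gamma_r$. Its total weight is $rK$. By \eqref{st:amplify} and \eqref{st:extend}, each of its induced cographs has weight at most $1$. To remove the weights, we need most of them not to be too small. Let
$$M=H(\rho)+1+4\ln q\leq q+6\ln q+1\qquad\text{and}\qquad c_0=(1-5/q)\min_{I\in\mca I}w(I).$$

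\sta{\label{st:heavy} As $r\to\infty$, the vertices of $\Gamma_r$ of weight at least $c_0e^{-Mr}$ have total weight $(1-o(1))rK$.}

Every vertex of $\Gamma_r$ is a copy of a vertex added in some round $i$, at which time $|\Omega|=q^{4i}$. It determines points $z_{i+1},\ldots,z_r\in Z$, which record the copy it belongs to in each later extension. Its weight is at least
$$c_0\,q^{-4i}\prod_{j=i+1}^rq^{-2}\rho(z_j)\geq c_0\,q^{-4r}\prod_{j=i+1}^r\rho(z_j).$$
The vertices with given $i$ and $z_{i+1},\ldots,z_r$ have total weight $K\prod_{j>i}\rho(z_j)$. If $z_1,\ldots,z_r$ are drawn independently from $\rho$, then by the weak law of large numbers, $\prod_{j=1}^r\rho(z_j)\geq e^{-(H(\rho)+1)r}$ with probability $1-o(1)$. In that event, the same bound holds for $\prod_{j>i}\rho(z_j)$ for every $i$. Summing over $i$ gives \eqref{st:heavy}.
\medskip

Since $q$ is large, $M+1<K$, and we can fix $c$ with $(M+1)/K<c<1$. Given a large integer $n$, let
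$$r=\Bigl\lfloor\frac{\ln n}{M+1}\Bigr\rfloor\qquad\text{and}\qquad k=\frac{cn}{\ln n}.$$
Replace each vertex $v$ of $\Gamma_r$ by a clique of $\lfloor k\,m(v)\rfloor$ vertices, and join two such cliques completely if the original vertices were adjacent. The resulting graph $G$ is chordal. If $X$ induces a cograph in $G$, then the vertices of $\Gamma_r$ whose cliques meet $X$ induce a cograph in $\Gamma_r$, and so $|X|\leq k$. Finally, $ke^{-Mr}\geq cn^{1/(M+1)}/\ln n\to\infty$, so \eqref{st:heavy} gives
$$|V(G)|\geq(1-o(1))\,krK=(1-o(1))\frac{cK}{M+1}\,n\geq n$$
for all large $n$. Deleting vertices from $G$ until $n$ remain shows that $\fch(n)\leq cn/\ln n$.
\end{proof}

\end{document}
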